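\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\wi}{w^{(i)}}
\newcommand{\di}{d^{(i)}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\fv}{\mathsf{v}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title{High-dimensional logistic regression with missing data:\\ A short proof of universality}
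\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verchand and Montanari determined the limiting error of ridge-regularized logistic regression when the labels are generated from one matrix with independent entries and the model is fitted on a correlated one, such as an imputed copy. We give a short, self-contained proof of their theorem. It works directly with the non-Gaussian data and uses only the optimality condition of the estimator and the deletion of one observation. It requires no Gaussian min-max comparison, no smoothing of the optimization problem, and no deletion of features. The same argument relaxes the assumption on the true coefficients from $\|\bt_0\|_\infty = O(n^{1/6-\tau})$ to $\|\bt_0\|_\infty=o(\sqrt p)$.
\end{abstract}

\section{Introduction}
When missing covariates are imputed, the design used for fitting differs from the design that produced the responses. \citet{VM} quantified the effect of this mismatch on ridge-regularized logistic regression, with the number of samples $n$ proportional to the dimension $p$. Their main theorem says that the error has a deterministic limit which depends on the law of the entries only through its second moments.

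Their proof has two stages. The first solves the Gaussian case with the convex Gaussian min-max theorem (CGMT). The second transfers the answer to other distributions by the Lindeberg principle. That transfer requires sup-norm bounds on the estimator and its fitted values, a discretization of the parameter space, a smoothing of the labels and of the minimum, and third derivatives of the resulting free energy. We show that the limit can instead be read off from the optimality condition, for all the distributions at once.

\subsection{Problem set-up}
Let $\bm X,\bm Z\in\R^{n\times p}$ have rows $\bm x_i,\bm z_i$, and let $\rho(t)=\log(1+e^t)$. Conditionally on $(\bm X,\bm Z)$, the labels $y_i\in\{\pm1\}$ are independent, and $y_i=y$ with probability $\rho'(y\ip{\bm x_i}{\bt_0})$. The estimator is
\[
\widehat\bt(\bm Z,\lambda)=\argmin_{\bt\in\R^p}\Big\{\frac1n\sum_{i=1}^n\rho(-y_i\ip{\bm z_i}{\bt})+\frac{\lambda}{2p}\|\bt\|^2\Big\}.
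\]
With $R=\|\bt_0\|/\sqrt p$, its components along and orthogonal to $\bt_0$ are measured by
\[
\xi(\bt)=\frac{\ip{\bt}{\bt_0}}{R^2p}\qquad\text{and}\qquad\sigma(\bt)=\frac{\|\bt-\xi(\bt)\bt_0\|}{\sqrt p}.
\]
We work with the same data and parameters as \citet{VM}.

\begin{definition}[Universality class]\label{def:class}
The pair $(\bm X,\bm Z)$ is in the $(\alpha_c,\alpha_2)$--universality class, where $0<\alpha_c\le\sqrt{\alpha_2}$, if the pairs $(X_{ij},Z_{ij})$ are independent and centered, with
\[
\E X_{ij}^2=\frac1p,\qquad \E Z_{ij}^2=\frac{\alpha_2}p,\qquad \E X_{ij}Z_{ij}=\frac{\alpha_c}p,\qquad \|X_{ij}\|_{\psi_2}\vee\|Z_{ij}\|_{\psi_2}\le\frac{K_3}{\sqrt p}.
\]
\end{definition}

\begin{assumption}[Parameter regularity]\label{asm:reg}
The numbers $\lambda$, $n/p$, $R$, $\alpha_c$, $\alpha_2$, and the aspect ratio $\delta$ at which the limit is evaluated, all lie in a fixed interval $[K_1,K_2]\subset(0,\infty)$.
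\end{assumption}

For example, suppose each entry is observed independently with probability $\alpha$. Filling the gaps with zeros gives $(\alpha_c,\alpha_2)=(\alpha,\alpha)$, and filling them with fresh draws gives $(\alpha,1)$.

\paragraph{Rescaling.} We use non-bold letters for the standardized quantities
\[
x_i=\sqrt p\,\bm x_i,\quad z_i=\sqrt{\frac p{\alpha_2}}\,\bm z_i,\quad u=\frac{\bt_0}{\|\bt_0\|},\quad w=\sqrt{\frac{\alpha_2}p}\,\bt,\quad \mu=\frac\lambda{\alpha_2},\quad r=\frac{\alpha_c}{\sqrt{\alpha_2}}.
\]
The entries $x_{ij},z_{ij}$ have unit variance and correlation $r$. We write $Z$ for the matrix with rows $z_i$. The rescaled estimator $\hw$ minimizes
\begin{equation}\label{eq:F}
F(w)=\sum_{i=1}^n\rho(-y_i\ip{z_i}{w})+\frac{\mu n}2\|w\|^2,
\end{equation}
and the quantities of interest become
\begin{equation}\label{eq:ms}
m(w):=\ip uw=\sqrt{\alpha_2}\,R\,\xi(\bt),\qquad s(w):=\|w-m(w)u\|=\sqrt{\alpha_2}\,\sigma(\bt).
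\end{equation}
The map $w\mapsto(m(w),s(w))$ is $1$-Lipschitz.

\subsection{A motivating calculation}
Put $\widetilde y=(1+y)/2$, so that the derivative of $t\mapsto\rho(-yt)$ is $\rho'(t)-\widetilde y$. Define
\[
g_i=\ip{z_i}u,\qquad t_i=\ip{z_i}{\hw},\qquad v_i=\widetilde y_i-\rho'(t_i),\qquad d_i=\rho''(t_i).
\]
The optimality condition for \eqref{eq:F} is
\begin{equation}\label{eq:kkt}
\mu\hw=\frac1n\sum_{i=1}^nv_iz_i.
\end{equation}
For a vector $c\in[0,\infty)^n$, let $Q(c)=(\mu nI+\sum_kc_kz_kz_k^\top)^{-1}$, so that $Q(d)$ is the inverse Hessian of $F$ at $\hw$. The \emph{state} of the estimator is
\[
\hS=(\widehat m,\widehat s,\widehat\kappa)=\big(m(\hw),\,s(\hw),\,\tr Q(d)\big).
\]
Take the inner product of \eqref{eq:kkt} with $u$ and with $\hw$, and take the trace of $Q(d)Q(d)^{-1}=I$. This gives three exact identities:
\begin{equation}\label{eq:exact}
\Big(\mu\widehat m,\ \mu(\widehat m^2+\widehat s^2),\ \frac pn-\mu\widehat\kappa\Big)=\frac1n\sum_{i=1}^n\Phi_i,\qquad \Phi_i:=\big(g_iv_i,\ t_iv_i,\ d_i\,z_i^\top Q(d)z_i\big).
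\end{equation}
The proof consists of replacing the average on the right by a Gaussian integral that depends only on $\hS$. The resulting three equations determine $(\widehat m,\widehat s)$.

\subsection{Contributions and paper outline}
The leave-one-out expansion that we use is classical. Three observations keep the rest of the argument short.
\begin{description}
\item[Delocalization from the optimality condition.] The central limit theorem requires the coordinates of $\hw$ to be small. We obtain this by pairing \eqref{eq:kkt} with the coordinatewise cube of $\hw$. The only term that could be large has a favorable sign, because the loss is convex.
\item[No separate concentration step.] We never show beforehand that $\hS$ concentrates. We multiply \eqref{eq:exact} by the residual of the limiting equations at $\hS$, and this bounds the second moment of that residual directly.
\item[One inequality for the scalar problem.] A tangent-line bound shows that any approximate solution of the equations is near the minimizer of the asymptotic loss. Existence, uniqueness and continuity of exact solutions are not needed.
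\end{description}
Section~\ref{sec:main} states the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:disc} discusses their scope. The appendices prove the scalar inequality and the form of the central limit theorem that we use. The only random matrix result we quote is the standard bound on the operator norm of a sub-Gaussian matrix.

\subsection{Related work}
\paragraph{Leave-one-out methods:} The closest antecedents of our proof are \citet{EKBBLY} and \citet{EK}, which treat robust linear regression, the latter with non-Gaussian entries. Our Lemma~\ref{lem:loo} is a version of their expansion, and the use of the trace of the inverse Hessian also comes from them. El Karoui's proof additionally deletes predictors and establishes concentration by a separate argument. \citet{SC} use leave-one-out arguments for Gaussian logistic regression. \citet{ML19,ML24} use them to derive self-consistent equations for ridge-regularized classification of mixture data.

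\paragraph{Exact asymptotics and universality:} For fully observed Gaussian data, \citet{SAH} obtained the limit from the CGMT \citep{TOH}. General universality theorems \citep{MS,HS,MHA} compare a problem with its Gaussian counterpart, which must then be solved separately. More recently, \citet{YLTL} extended the CGMT heuristically to concentrated designs, and \citet{ZLTL} treated general convex penalties by a Hamilton--Jacobi interpolation. The latter work assumes identically distributed observations satisfying a Poincar\'e inequality, which excludes the discrete entries allowed by Definition~\ref{def:class}.

\paragraph{Other borrowed ideas:} Bounding the second moment of the residual of a mean-field equation through a one-site perturbation follows \citet{Cha}, who did this for spin systems. Our treatment of the scalar problem is a weak-duality form of the convex formulations over $L^2$ in \citet{MRSY} and \citet{BK}. The sign argument in Lemma~\ref{lem:deloc} is in essence Chebyshev's association inequality.

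\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_q$ for the $\ell_q$ norm, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. The constant $C$, and the constants implicit in $O(\cdot)$, depend only on $K_1,K_2,K_3$. The symbol $\E_i$ denotes expectation over $(x_i,z_i,y_i)$ with the other observations held fixed. We use freely that $0<\rho',\rho''<1$, that $|\rho'''|\le1$, and that all higher derivatives of $\rho$ are bounded. Our small parameter is
\[
\varepsilon=\|u\|_\infty^{1/4}\le1.
\]
Since $\|u\|_\infty\ge p^{-1/2}$, we have $n^{-1/4}\le C\varepsilon^2$.

\section{Main results}\label{sec:main}

\subsection{The asymptotic loss and the state equations}
Let $G_0,G_1,G_2$ be independent standard Gaussians. Given these, let $Y$ equal $y\in\{\pm1\}$ with probability $\rho'\big(yR(rG_1+\sqrt{1-r^2}\,G_0)\big)$.

\begin{definition}[Asymptotic loss]\label{def:loss}
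For $m\in\R$ and $s,\gamma\ge0$, put
\[
L(m,s,\gamma)=\frac\mu2(m^2+s^2)-\frac{\gamma s^2}{2\delta}+\E\inf_{t\in\R}\Big\{\rho(-Yt)+\frac\gamma2(t-mG_1-sG_2)^2\Big\}.
\]
Let $(m_\star,s_\star)$ be any minimizer of $\Psi(m,s)=\sup_{\gamma\ge0}L(m,s,\gamma)$, and set $\xi_\star=m_\star/(\sqrt{\alpha_2}R)$ and $\sigma_\star=s_\star/\sqrt{\alpha_2}$.
\end{definition}
Under the change of variables \eqref{eq:ms}, $L$ is the asymptotic loss of \citet{VM}, and $(\sigma_\star,\xi_\star)$ is the limit in their theorem.\footnote{They construct $(\sigma_\star,\xi_\star)$ as the minimizer of $\Psi$ in the proof of their Lemma~1(c). The stationarity system printed in that lemma agrees with the equation $\cE=0$ below, with $\gamma=1/\kappa$, once its weight $1+Y$ is read as $1-Y$.}

For $y\in\{\pm1\}$, $h\in\R$ and $\kappa\ge0$, define $\ft,\fv,\fb$ as functions of $(y,h,\kappa)$ by
\begin{equation}\label{eq:prox}
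\ft=h+\kappa\fv,\qquad \fv=\widetilde y-\rho'(\ft),\qquad \fb=\frac{\rho''(\ft)}{1+\kappa\rho''(\ft)}.
\end{equation}
The solution exists and is unique because $t\mapsto t+\kappa\rho'(t)$ is an increasing bijection of $\R$. Implicit differentiation gives
\begin{equation}\label{eq:der}
\partial_h\ft=\frac1{1+\kappa\rho''(\ft)},\qquad\partial_\kappa\ft=\frac{\fv}{1+\kappa\rho''(\ft)},\qquad\partial_h\fv=-\fb.
\end{equation}
Thus $0<|\fv|<1$, the function $\fv$ is decreasing in $h$, and $\ft$, $\fv$ and $\rho''(\ft)$ are $1$-Lipschitz in $\kappa$.

Fix $B=B(K_1,K_2)$ such that $B\ge2/\mu$ and $B\ge p/(\mu n)$ under Assumption~\ref{asm:reg}. Let
\[
\cS=\{(m,s,\kappa):\ s\ge0,\ m^2+s^2\le B,\ 0\le\kappa\le B\}.
\]
The inequalities $F(\hw)\le F(0)$ and $\|Q(c)\|_\op\le1/(\mu n)$ show that $\hS\in\cS$ always. For $S=(m,s,\kappa)\in\cS$, define
\begin{align*}
\Phi(g,y,h,\kappa)&=(g\,\fv,\ \ft\,\fv,\ \kappa\,\fb),& \overline\Phi(S)&=\E\,\Phi(G_1,Y,mG_1+sG_2,\kappa),\\
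D(S)&=\big(\mu m,\ \mu(m^2+s^2),\ \delta^{-1}-\mu\kappa\big),& \cE(S)&=D(S)-\overline\Phi(S).
\end{align*}
We call $\cE(S)=0$ the \emph{state equations} and $\cE(S)$ the \emph{residual}.

By \eqref{eq:der} and induction, each partial derivative of $\fv$ is a polynomial in $\fv$, $\kappa$, $(1+\kappa\rho''(\ft))^{-1}$ and derivatives of $\rho$ at $\ft$. It is therefore bounded for $\kappa\le B$. Consequently, for $\kappa\le B$,
\begin{equation}\label{eq:smooth}
\text{$\Phi$ and its derivatives of order at most three are $O(1+|g|+|h|)$.}
\end{equation}
In particular, $\overline\Phi$ and $\cE$ are bounded and Lipschitz on $\cS$, with constant $C$.

The theorem rests on one deterministic statement and one probabilistic statement. The first is proved in Appendix~\ref{app:loss} and the second in Section~\ref{sec:prop}.

\begin{lemma}\label{lem:scalar}
Under Assumption~\ref{asm:reg}, $\Psi$ has a minimizer. For every minimizer $(m_\star,s_\star)$ and every $S=(m,s,\kappa)\in\cS$,
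\[
|m-m_\star|\vee|s-s_\star|\le C\|\cE(S)\|^{1/4}.
\]
\end{lemma}

\begin{proposition}\label{prop:res}
Let Assumption~\ref{asm:reg} hold with $\delta=n/p$, and let $(\bm X,\bm Z)$ be in the $(\alpha_c,\alpha_2)$--universality class. Then $\E\|\cE(\hS)\|^2\le C\varepsilon$.
\end{proposition}

\subsection{Universality of the error}
\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm:reg} hold, and let $(\bm X,\bm Z)$ be in the $(\alpha_c,\alpha_2)$--universality class. Then
\begin{multline*}
\E\sup_{\lambda\in[K_1,K_2]}\Big\{\big|\sigma(\widehat\bt(\bm Z,\lambda))-\sigma_\star(\lambda)\big|\vee\big|\xi(\widehat\bt(\bm Z,\lambda))-\xi_\star(\lambda)\big|\Big\}\\
\le C\Big(\frac{\|\bt_0\|_\infty}{\sqrt p}\Big)^{1/48}+C\Big|\frac np-\delta\Big|^{1/4}.
\end{multline*}
In particular, the supremum tends to zero in probability if $n/p\to\delta$ and $\|\bt_0\|_\infty=o(\sqrt p)$.
\end{theorem}

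Theorem~1 of \citet{VM} is the last assertion under the stronger hypothesis $\|\bt_0\|_\infty\le K_4n^{1/6-\tau}$ with $\tau>0$. As they point out, some such hypothesis is needed, since universality can fail for $\bt_0=R\sqrt p\,\bm e_1$. Because Theorem~\ref{thm:main} holds for every choice of minimizer in Definition~\ref{def:loss}, applying it to Gaussian data with $\bt_0=R\bm 1$ also shows that the minimizer is unique.

\section{Proofs}\label{sec:proofs}
We first deduce the theorem from Lemma~\ref{lem:scalar} and Proposition~\ref{prop:res}, and then prove the proposition.

\subsection{Proof of Theorem~\ref{thm:main}}
We display the dependence of $\cE$ on $(\lambda,\delta)$ by subscripts. Choose $N=\lceil\varepsilon^{-1/3}\rceil$ points $\lambda_\ell\in[K_1,K_2]$ such that every $\lambda$ in this interval is within $C/N$ of one of them. Put $\eta=\max_\ell\|\cE_{\lambda_\ell,n/p}(\hS(\lambda_\ell))\|$. Proposition~\ref{prop:res} gives $\E\eta^2\le CN\varepsilon$, so $\E\eta\le C\varepsilon^{1/3}$.

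Take any $\lambda$, with nearest grid point $\lambda_\ell$. The residual depends on $(\lambda,\delta)$ only through $D$, so
\[
\|\cE_{\lambda,\delta}(\hS(\lambda_\ell))\|\le\eta+C/N+C|n/p-\delta|.
\]
The objective $F/n$ at $\lambda$ is $\mu$-strongly convex, and its gradient at $\hw(\lambda_\ell)$ is $(\lambda-\lambda_\ell)\hw(\lambda_\ell)/\alpha_2$. Hence $\|\hw(\lambda)-\hw(\lambda_\ell)\|\le C/N$. Applying Lemma~\ref{lem:scalar} with parameters $(\lambda,\delta)$ to the point $\hS(\lambda_\ell)$, we obtain, simultaneously for all $\lambda$,
\[
|\widehat m(\lambda)-m_\star(\lambda)|\vee|\widehat s(\lambda)-s_\star(\lambda)|\le C\big(\eta+1/N+|n/p-\delta|\big)^{1/4}.
\]
By Jensen's inequality, the right side has expectation at most $C\varepsilon^{1/12}+C|n/p-\delta|^{1/4}$. Since $\varepsilon^{1/12}=\|u\|_\infty^{1/48}$, the theorem follows from \eqref{eq:ms}.\qed

\subsection{Proof of Proposition~\ref{prop:res}}\label{sec:prop}

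\subsubsection{Preliminaries}
Let $\Lambda=\|Z\|_\op/\sqrt n$, and note that $\|z_k\|\le\Lambda\sqrt n$ for every $k$. Since $Z$ has independent, centered entries with sub-Gaussian norm at most $C$, we have $\|Z\|_\op\le C(\sqrt n+\sqrt p+t)$ with probability at least $1-2e^{-t^2}$, for every $t>0$ \citep[Theorem~4.4.5]{Ver}. Thus $\E\Lambda^{16}\le C$. Also, if a vector $a$ and a symmetric matrix $A$ do not depend on observation $i$, then expanding the powers gives
\begin{equation}\label{eq:mom}
\E_i\ip{z_i}a^4\le C\|a\|^4,\qquad\E_i(z_i^\top Az_i-\tr A)^2\le C\|A\|_F^2.
\end{equation}

Let $\wi$ minimize \eqref{eq:F} with the $i$th summand removed. Put $\di_k=\rho''(\ip{z_k}{\wi})$ for $k\ne i$ and $\di_i=0$, and define
\[
Q_i=Q(\di),\qquad S_i=(m_i,s_i,\kappa_i)=\big(m(\wi),\,s(\wi),\,\tr Q_i\big).
\]
These objects do not depend on observation $i$, and $S_i\in\cS$ for the same reasons as $\hS$. Finally, let
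\[
h_i=\ip{z_i}{\wi},\qquad v_i^\circ=\fv(y_i,h_i,\kappa_i),\qquad\Phi_i^\circ=\Phi(g_i,y_i,h_i,\kappa_i).
\]
By \eqref{eq:mom} and \eqref{eq:smooth}, the second moments of $g_i$, $h_i$ and $\Phi_i^\circ$ are at most $C$. We need two lemmas, proved in Sections~\ref{sec:loo} and~\ref{sec:deloc}.

\begin{lemma}[Leaving one observation out]\label{lem:loo}
For every $i$:
\begin{itemize}
\item[(a)] $\|\hw-\wi\|\le C\Lambda/\sqrt n$ and $\|\hS-S_i\|\le C(1+\Lambda^4)/\sqrt n$;
\item[(b)] $\E(v_i-v_i^\circ)^2\le Cn^{-1/2}$ and $\E\|\Phi_i-\Phi_i^\circ\|\le Cn^{-1/4}$.
\end{itemize}
\end{lemma}

\begin{lemma}[Delocalization]\label{lem:deloc}
For every $i$, $\E\|\wi\|_4^4\le C\varepsilon^2$.
\end{lemma}

\subsubsection{Bounding the residual}
\paragraph{Step 1: Averaging over one observation.} Fix all observations except the $i$th. Averaging first over the label gives $\E_i\Phi_i^\circ=\E_if(\sum_j\zeta_j)$, where
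\[
f(a,g,h)=\sum_{y=\pm1}\rho'(yRa)\,\Phi(g,y,h,\kappa_i),\qquad\zeta_j=\big(u_jx_{ij},\ u_jz_{ij},\ \wi_jz_{ij}\big).
\]
The vectors $\zeta_j$ are independent and centered. Their sum has the same covariance as
\[
\big(rG_1+\sqrt{1-r^2}\,G_0,\ \ G_1,\ \ m_iG_1+s_iG_2\big),
\]
and the expectation of $f$ at this Gaussian vector is $\overline\Phi(S_i)$. By \eqref{eq:smooth}, the central limit theorem (Lemma~\ref{lem:clt}, with $c_j=C(|u_j|+|\wi_j|)$) bounds $\|\E_i\Phi_i^\circ-\overline\Phi(S_i)\|$ by $C(\|u\|_3^3+\|\wi\|_3^3)$. Now $\|u\|_3^3\le\varepsilon^4$ and $\|\wi\|_3^3\le\|\wi\|\,\|\wi\|_4^2$, so Lemma~\ref{lem:deloc} yields
\begin{equation}\label{eq:gauss}
\E\big\|\E_i\Phi_i^\circ-\overline\Phi(S_i)\big\|\le C\varepsilon.
\end{equation}

\paragraph{Step 2: Testing against the residual.} Recall that $\cE$ and $\overline\Phi$ are bounded and Lipschitz on $\cS$. For each $i$,
\begin{align*}
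\E\ip{\cE(\hS)}{\Phi_i}
&=\E\ip{\cE(\hS)}{\Phi_i^\circ}+O(\varepsilon)&&\text{by Lemma~\ref{lem:loo}(b)}\\
&=\E\ip{\cE(S_i)}{\Phi_i^\circ}+O(\varepsilon)&&\text{by Lemma~\ref{lem:loo}(a) and Cauchy--Schwarz}\\
&=\E\ip{\cE(S_i)}{\overline\Phi(S_i)}+O(\varepsilon)&&\text{by \eqref{eq:gauss}, as $S_i$ is fixed under $\E_i$}\\
&=\E\ip{\cE(\hS)}{\overline\Phi(\hS)}+O(\varepsilon)&&\text{by Lemma~\ref{lem:loo}(a).}
\end{align*}
Average over $i$. By \eqref{eq:exact}, the left side becomes $\E\ip{\cE(\hS)}{D(\hS)}$. Since $D-\overline\Phi=\cE$, we conclude that $\E\|\cE(\hS)\|^2=O(\varepsilon)$.\qed

\subsubsection{Proof of Lemma~\ref{lem:loo}}\label{sec:loo}
\paragraph{Part (a).} Let $\Delta=\hw-\wi$. For $k\ne i$ put $\bar d_k=\int_0^1\rho''(\ip{z_k}{\wi+\tau\Delta})\,\mathrm d\tau$ and $d'_k=d_k$, and set $\bar d_i=d'_i=0$. Subtracting the optimality condition for $\wi$ from \eqref{eq:kkt} gives $\mu n\Delta=v_iz_i-\sum_{k\ne i}\bar d_kz_kz_k^\top\Delta$, that is,
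\begin{equation}\label{eq:delta}
\Delta=v_i\,Q(\bar d)z_i.
\end{equation}
Hence $\|\Delta\|\le C\Lambda/\sqrt n$. Since $\rho''$ is $1$-Lipschitz,
\begin{equation}\label{eq:dclose}
\|c-\di\|\le\|Z\Delta\|\le C\Lambda^2\qquad\text{for }c\in\{\bar d,d'\}.
\end{equation}
For any $c\in[0,\infty)^n$, the resolvent identity reads
\begin{equation}\label{eq:res}
Q(c)-Q_i=\sum_k(\di_k-c_k)\,Q(c)z_kz_k^\top Q_i.
\end{equation}
Take $c=d$ and take traces. Since $\|d-\di\|_1\le1+C\Lambda^2\sqrt n$ by \eqref{eq:dclose}, we get
\[
|\widehat\kappa-\kappa_i|\le\|d-\di\|_1\,\frac{\max_k\|z_k\|^2}{(\mu n)^2}\le\frac{C(1+\Lambda^4)}{\sqrt n}.
\]
Together with the bound on $\Delta$, this proves (a).

\paragraph{Part (b).} We first show that $\bar\kappa=z_i^\top Q(\bar d)z_i$ and $\kappa'=z_i^\top Q(d')z_i$ are both close to $\kappa_i$. Let $M=\max_{k\ne i}|z_k^\top Q_iz_i|$. For $c\in\{\bar d,d'\}$, the term $k=i$ in \eqref{eq:res} vanishes. Cauchy--Schwarz and \eqref{eq:dclose} then give
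\[
|z_i^\top(Q(c)-Q_i)z_i|\le\|c-\di\|\cdot\|ZQ(c)z_i\|\cdot M\le C\Lambda^4M.
\]
By \eqref{eq:mom},
\[
\E M^4\le C\sum_{k\ne i}\E\|Q_iz_k\|^4\le\frac Cn,\qquad\E(z_i^\top Q_iz_i-\kappa_i)^2\le C\,\E\|Q_i\|_F^2\le\frac Cn.
\]
Since $\E[\Lambda^8M^2]\le(\E\Lambda^{16}\,\E M^4)^{1/2}$, the error $e=|\bar\kappa-\kappa_i|+|\kappa'-\kappa_i|$ satisfies $\E e^2\le Cn^{-1/2}$.

Taking the inner product of \eqref{eq:delta} with $z_i$ gives $t_i=h_i+\bar\kappa v_i$. Comparing with \eqref{eq:prox}, we see that $t_i=\ft(y_i,h_i,\bar\kappa)$ exactly. By the Lipschitz property in $\kappa$, the numbers $t_i,v_i,d_i$ are therefore within $e$ of the values of $\ft,\fv,\rho''(\ft)$ at $(y_i,h_i,\kappa_i)$. In particular, $|v_i-v_i^\circ|\le e$. The Sherman--Morrison formula gives
\[
d_i\,z_i^\top Q(d)z_i=\frac{d_i\kappa'}{1+d_i\kappa'},
\]
and $x\mapsto x/(1+x)$ is $1$-Lipschitz on $[0,\infty)$. Comparing the three coordinates of $\Phi_i$ and $\Phi_i^\circ$, we find $\|\Phi_i-\Phi_i^\circ\|\le C(1+|g_i|+|h_i|)\,e$. Cauchy--Schwarz completes the proof.\qed

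\subsubsection{Proof of Lemma~\ref{lem:deloc}}\label{sec:deloc}
Write $w^{\odot3}$ for the coordinatewise cube of $w$. Taking the inner product of \eqref{eq:kkt} with $\hw^{\odot3}$ gives
\begin{equation}\label{eq:cube}
\mu\|\hw\|_4^4=\frac1n\sum_{i=1}^nv_i\ip{z_i}{\hw^{\odot3}}.
\end{equation}
Fix $i$ and abbreviate $w=\wi$. The inequality $|a^3-b^3|\le\frac32|a-b|(a^2+b^2)$ and Lemma~\ref{lem:loo}(a) give
\[
|\ip{z_i}{\hw^{\odot3}-w^{\odot3}}|\le C\|z_i\|_\infty\|\hw-w\|_\infty\le C\|z_i\|_4\,\Lambda/\sqrt n.
\]
This has expectation $O(n^{-1/4})$, because $\E\|z_i\|_4^4\le Cp$. Moreover $\E\ip{z_i}{w^{\odot3}}^2\le C$, so Lemma~\ref{lem:loo}(b) lets us replace $v_i$ by $v_i^\circ$:
\begin{equation}\label{eq:cube2}
\E\big[v_i\ip{z_i}{\hw^{\odot3}}\big]=\E\sum_{j=1}^pw_j^2\;\E_i[w_jz_{ij}v_i^\circ]+O(n^{-1/4}).
\end{equation}

Averaging over the label turns $v_i^\circ$ into $\phi(a_i,h_i)$, where $a_i=\ip{x_i}u$ and
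\[
\phi(a,h)=\sum_{y=\pm1}\rho'(yRa)\,\fv(y,h,\kappa_i).
\]
The function $\phi$ is decreasing in $h$ and $C$-Lipschitz in $a$. Using these two properties in turn,
\begin{align*}
w_jz_{ij}\,\phi(a_i,h_i)&\le w_jz_{ij}\,\phi(a_i,\,h_i-w_jz_{ij})\\
&\le w_jz_{ij}\,\phi(a_i-u_jx_{ij},\,h_i-w_jz_{ij})+C|u_jw_j|\,|x_{ij}z_{ij}|.
\end{align*}
The arguments of $\phi$ in the last line do not involve $(x_{ij},z_{ij})$, so that term has mean zero under $\E_i$. Therefore $\E_i[w_jz_{ij}v_i^\circ]\le C|u_jw_j|$, and the sum in \eqref{eq:cube2} is at most $C\|u\|_\infty\|w\|_3^3\le C\varepsilon^4$. Substituting into \eqref{eq:cube} gives $\E\|\hw\|_4^4\le C\varepsilon^2$. The same bound holds for $\wi$, since $\|\wi\|_4\le\|\hw\|_4+C\Lambda/\sqrt n$.\qed

\section{Discussion}\label{sec:disc}
The proof uses the label model only through the smoothness of $a\mapsto\rho'(Ra)$. This is why the mismatch between $\bm X$ and $\bm Z$ causes no difficulty: it enters only through the covariance of a three-dimensional Gaussian vector. The ridge penalty plays a larger role. It makes \eqref{eq:kkt} an explicit formula for $\hw$ as a sum over observations, so that no feature ever has to be deleted. We do not address other penalties or the case $\lambda=0$.

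We have not optimized the exponent in Theorem~\ref{thm:main}. Our argument also does not yield the exponential tail bounds that \citet[Proposition~1]{VM} obtain for Gaussian data, which are not part of their main theorem.

\appendix

\section{Properties of the asymptotic loss: Proof of Lemma~\ref{lem:scalar}}\label{app:loss}
The function $\Psi$ is a supremum of continuous functions, so it is lower semicontinuous. Taking $\gamma=0$ shows that $\Psi(m,s)\ge\frac\mu2(m^2+s^2)$, and taking $t=0$ shows that $\Psi(0,0)\le\log2$. Hence minimizers exist, and each satisfies $m_\star^2+s_\star^2\le B$.

Fix $S=(m,s,\kappa)\in\cS$ and put $\eta=\|\cE(S)\|$, so that $\eta\le C$. Let $V=mG_1+sG_2$, and let $T,v,b$ be the values of $\ft,\fv,\fb$ at $(Y,V,\kappa)$. Put $q=\E v^2\in(0,1)$ and $\nu=\E b\in(0,1)$.

\paragraph{Step 1: Rearranging the equations.} By the definition of $\cE$,
\begin{equation}\label{eq:three}
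\E[G_1v]=\mu m+O(\eta),\qquad\E[Tv]=\mu(m^2+s^2)+O(\eta),\qquad\kappa(\mu+\nu)=\delta^{-1}+O(\eta).
\end{equation}
Since $G_2$ is independent of $(G_1,Y)$, Gaussian integration by parts and \eqref{eq:der} give $\E[G_2v]=-s\nu$. Substituting $T=mG_1+sG_2+\kappa v$ into the second relation and using the first, we obtain
\[
s^2(\mu+\nu)=\kappa q+O(\eta).
\]
Multiply this once by $\kappa$ and once by $\mu+\nu$, use the third relation, and take square roots. The results are
\begin{equation}\label{eq:two}
\frac s{\sqrt\delta}=\kappa\sqrt q+O(\sqrt\eta),\qquad \mu s=\E[G_2v]+\sqrt{\frac q\delta}+O(\sqrt\eta).
\end{equation}

\paragraph{Step 2: An upper bound at $(m,s)$.} In the infimum defining $L(m,s,\gamma)$, choose $t=V+sv/\sqrt{\delta q}$. Then $\E(t-V)^2=s^2/\delta$, so the two terms containing $\gamma$ cancel. Also $\E|t-T|\le|s/\sqrt\delta-\kappa\sqrt q|=O(\sqrt\eta)$ by \eqref{eq:two}. Since $\rho$ is $1$-Lipschitz,
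\begin{equation}\label{eq:upper}
\Psi(m,s)\le\frac\mu2(m^2+s^2)+\E\rho(-YT)+C\sqrt\eta.
\end{equation}

\paragraph{Step 3: A lower bound at $(m_\star,s_\star)$.} By convexity, $\rho(-Yt)\ge\rho(-YT)-v(t-T)$ for all $t$. With $V_\star=m_\star G_1+s_\star G_2$ and $\gamma>0$, minimizing the resulting quadratic in $t$ gives
\[
L(m_\star,s_\star,\gamma)\ge\frac\mu2(m_\star^2+s_\star^2)+\E\rho(-YT)+\E[v(T-V_\star)]-\frac{\gamma s_\star^2}{2\delta}-\frac q{2\gamma}.
\]
The supremum over $\gamma>0$ of the last two terms is $-s_\star\sqrt{q/\delta}$. By \eqref{eq:three} and \eqref{eq:two},
\[
\E[v(T-V_\star)]-s_\star\sqrt{q/\delta}=\mu(m^2+s^2)-\mu(mm_\star+ss_\star)+O(\sqrt\eta).
\]
Completing the square,
\[
\Psi(m_\star,s_\star)\ge\frac\mu2(m^2+s^2)+\E\rho(-YT)+\frac\mu2\big[(m-m_\star)^2+(s-s_\star)^2\big]-C\sqrt\eta.
\]
Since $\Psi(m_\star,s_\star)\le\Psi(m,s)$, comparison with \eqref{eq:upper} gives $(m-m_\star)^2+(s-s_\star)^2\le C\sqrt\eta$.\qed

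\section{An auxiliary lemma}
The following is the classical central limit theorem of \citet{Lin}, for test functions of linear growth.

\begin{lemma}\label{lem:clt}
Let $\zeta_1,\dots,\zeta_p$ be independent, centered random vectors in $\R^3$ with $\E\|\zeta_j\|^4\le c_j^4$, where $c_j\ge0$ and $\sum_jc_j^2\le A$. Let $f\in C^3(\R^3)$ and all its partial derivatives of order at most three be bounded in absolute value by $A(1+\|\cdot\|)$. If $\Gamma$ is a centered Gaussian vector with the covariance of $\sum_j\zeta_j$, then
\[
\Big|\E f\Big(\sum_j\zeta_j\Big)-\E f(\Gamma)\Big|\le C_A\sum_jc_j^3,
\]
where $C_A$ depends only on $A$.
\end{lemma}
\begin{proof}
Let $\zeta_j'$ be centered Gaussian vectors with the same covariances as the $\zeta_j$, independent of each other and of the $\zeta_j$. Then $\E\|\zeta_j'\|^4\le3c_j^4$. Put $W_j=\sum_{k<j}\zeta_k+\sum_{k>j}\zeta'_k$, so that $\E\|W_j\|\le\sqrt A$. The difference to be bounded equals $\sum_j\E[f(W_j+\zeta_j)-f(W_j+\zeta_j')]$. Expand both terms to second order about $W_j$. By independence and the matching moments, the polynomial parts have the same expectation. For $\zeta\in\{\zeta_j,\zeta_j'\}$, the remainder is at most $C_A\|\zeta\|^3(1+\|W_j\|+\|\zeta\|)$, whose expectation is at most $C_Ac_j^3$.
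\end{proof}

\end{document}
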